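\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathrsfs,stmaryrd,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MLR}{\mathsf{MLR}}
\newcommand{\cs}{2^\omega}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\LRr}{\leq_{LR}}
\newcommand{\LRe}{\equiv_{LR}}
\newcommand{\Dmu}{\mathscr{D}_{LR(\mu)}}
\newcommand{\Rmu}{\mathscr{R}_{LR(\mu)}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
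\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\title{The anti-exchange law for relative randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Martin-L\"of randomness relative to oracles obeys the anti-exchange law of abstract convexity: if $\MLR^A\cap\MLR^C=\MLR^B\cap\MLR^C$, then either $\MLR^A=\MLR^B$ or both intersections equal $\MLR^C$. Hence a finite intersection of relativized randomness classes has only one irredundant decomposition. We use the law to classify the $LR(\mu)$-degrees of random oracles for computable measures $\mu$ with countably many random sequences. The finite structures that occur are exactly the join-distributive lattices. Finally, we construct a trivial measure for which the $LR(\mu)$-degrees of all oracles form a six-element lattice that is not join-distributive.
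\end{abstract}

\maketitle

\section{Introduction}

The standard measure of an oracle's power to detect patterns is the $LR$-reducibility of Nies \cite{Nie05}: $B\LRr A$ if $\MLR^A\subseteq\MLR^B$, where $\MLR^A$ is the class of sequences that are Martin-L\"of random relative to $A$. Kjos-Hanssen, Miller, and Solomon \cite{KMS12} showed that this holds exactly when $K^A\leq K^B+O(1)$. The resulting degrees have been studied mainly as a partial order; see \cite{MN06,BLS08,Nie09}.

Porter \cite{Por15} associated a similar structure $\Dmu$ with each computable measure $\mu$, by comparing oracles according to which $\mu$-random sequences remain $\mu$-random relative to them. He proved that every finite distributive lattice has the form $\Dmu$, even for a \emph{trivial} measure $\mu$, that is, one concentrated on its atoms. He then asked which other lattices occur, and in particular whether a finite non-distributive one does.

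Questions of this kind involve more than the partial order $\LRr$. They ask which combinations of the classes $\MLR^A$ a single sequence can belong to, and so they concern the laws that govern intersections of these classes. The main goal of this paper is to determine those laws. For $\cS\subseteq\cs$, let
\[
\MLR^{\cS}=\MLR\cap\bigcap_{X\in\cS}\MLR^X,
\]
and write $B\LRr\cS$ if $\MLR^\cS\subseteq\MLR^B$.

\begin{theorem}[Anti-exchange]\label{thm:main}
Let $\cS\subseteq\cs$ be countable and let $A,B\in\cs$. If
\[
\MLR^\cS\cap\MLR^A=\MLR^\cS\cap\MLR^B,
\]
then either $A\LRe B$, or both $A\LRr\cS$ and $B\LRr\cS$.
\end{theorem}

There is no hypothesis on the oracles. For $\cS=\{C\}$, the theorem says that if $\min\{K^A,K^C\}$ and $\min\{K^B,K^C\}$ agree up to a constant, then either $K^A$ and $K^B$ do, or both minima agree with $K^C$ up to a constant. Turing joins behave quite differently: we have $\MLR^{A\oplus C}=\MLR^{B\oplus C}$ whenever $B$ is the symmetric difference of $A$ and $C$.

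Call a finite set $\cF\subseteq\cs$ \emph{irredundant} if deleting any of its members enlarges $\MLR^\cF$.

\begin{corollary}[Unique decomposition]\label{cor:unique}
If $\cF$ and $\cG$ are finite and irredundant and $\MLR^\cF=\MLR^\cG$, then $\cF$ and $\cG$ represent the same $LR$-degrees.
\end{corollary}

Closure operators with the anti-exchange property are called \emph{convex geometries} \cite{EJ85}. Theorem \ref{thm:main} makes every countable set of nonzero $LR$-degrees into one. There is no further law, since every countable convex geometry arises in this way (Proposition \ref{prop:realize}).

These results settle the classification problem for the $LR(\mu)$-degrees of random oracles. Let $\Rmu$ consist of the $LR(\mu)$-degrees that contain a member of $\MLR$.

\begin{theorem}\label{thm:class}
Let $L$ be a partial order.
\begin{itemize}
\item[($i$)] $L\cong\Rmu$ for some computable $\mu$ with $\MLR_\mu$ countable if and only if $L$ is isomorphic to the lattice of closed sets of a hyperarithmetical convex geometry, ordered by reverse inclusion.
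\item[($ii$)] If $L$ is finite, then $L\cong\Rmu$ for some computable $\mu$ if and only if $L$ is a join-distributive lattice.
\end{itemize}
In both cases $\mu$ is necessarily trivial.
\end{theorem}

Thus random oracles can produce non-distributive lattices, but never $M_3$, $N_5$, or a finite modular lattice that is not distributive. The restriction to random oracles cannot be dropped.

\begin{theorem}\label{thm:six}
There is a trivial computable measure $\mu$ such that $\Dmu$ is a six-element lattice with maximal chains of different lengths. In particular, $\Dmu$ is neither modular nor join-distributive.
\end{theorem}

We do not obtain a classification of the full structures $\Dmu$.

The paper is organized as follows. Section \ref{sec:background} collects the background. In Section \ref{sec:family} we describe the relation $B\LRr\cS$ in terms of Kolmogorov complexity. Section \ref{sec:anti}, the core of the paper, proves the anti-exchange law. Section \ref{sec:class} contains the classification, and Section \ref{sec:nonrandom} treats non-random oracles.

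We assume familiarity with computability and algorithmic randomness as presented in \cite{DH10,Nie09}. Finite objects are identified with binary strings by a computable coding. We write $\alpha\prec X$ if the string $\alpha$ is an initial segment of $X$, and $\llb\alpha\rrb$ for the set of all such $X$. Lebesgue measure is $\lambda$, and $X\sd Y$ is symmetric difference. For a nonnegative function $f$ on a countable set, $f(M)$ is the sum of $f$ over $M$, and $\|f\|$ is its total sum.

\section{Computable Measures and Relative Randomness}\label{sec:background}

\subsection{Complexity}

Fix a universal prefix-free oracle machine $U$. Let $K^X$ be prefix-free complexity relative to $X$, and let
\[
m^X(x)=\sum\{2^{-|p|}:U^X(p)=x\}.
\]
We write $m$ for the unrelativized function. For finite $\cF\subseteq\cs$ we put $m^\cF=m+\sum_{X\in\cF}m^X$. We use the following standard facts.
\begin{itemize}
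\item[(M1)] $m^X=O(2^{-K^X})$. If $g\geq0$ is lower semicomputable relative to $X$ and $\|g\|<\infty$, then $g=O(m^X)$.
\item[(M2)] If $f$ is partial computable, then $m^X(f^{-1}(x))=O(m^X(x))$.
\item[(M3)] $Z\in\MLR^X$ if and only if $m^X(Z\uh n)=O(2^{-n})$.
\end{itemize}
The first is the coding theorem, the second follows from it, and the third is the Levin--Schnorr theorem. We also use the theorem of Nies \cite{Nie05} that every $LR$-degree is countable.

\subsection{Measures and tally functionals}

For a computable measure $\mu$, let $\MLR_\mu^Z$ be the class of sequences that are $\mu$-Martin-L\"of random relative to $Z$. Following \cite{Por15}, put $Y\leq_{LR(\mu)}Z$ if $\MLR_\mu^Z\subseteq\MLR_\mu^Y$, and let $\Dmu$ be the induced partial order. The computable members of $\MLR_\mu$ are the atoms of $\mu$, and they are $\mu$-random relative to every oracle.

Van Lambalgen's theorem \cite{vL90} holds, with the usual proof, for a product of two computable measures. For $\mu\times\lambda$ it gives
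\begin{equation}\label{eq:vl}
X\in\MLR_\mu^Z\iff Z\in\MLR^X\qquad(X\in\MLR_\mu,\ Z\in\MLR).
\end{equation}

All of our measures come from the following form of Porter's tally construction.

\begin{lemma}\label{lem:tally}
Let $\cP\subseteq\MLR$ be a countable $\Pi^0_2$ class. There are a trivial computable measure $\mu$ and a bijection $X\mapsto X^*$ from $\cP$ to the noncomputable members of $\MLR_\mu$ such that $X^*\equiv_TX$ and, for every oracle $Z$,
\[
X\in\MLR^Z\iff X^*\in\MLR_\mu^Z.
\]
\end{lemma}

\begin{proof}
Write $\cP=\bigcap_n\cV_n$ with $\cV_n$ uniformly effectively open. Let $t_n\leq\infty$ be the stage at which $X$ enters $\cV_n$, and set
\[
X^*=1^{t_0}\,0\,X(0)\,1^{t_1}\,0\,X(1)\cdots.
\]
This is a total Turing functional. If $X\notin\cP$, then $X^*$ ends in $1^\omega$. If $X\in\cP$, then $X^*\equiv_TX$ and $X^*$ has no other preimage. The range is countable, so the image $\mu$ of $\lambda$ is a trivial computable measure. By the relativized preservation of randomness and its converse (see \cite[Section 2.3]{Por15}), $\MLR_\mu^Z$ is exactly the image of $\MLR^Z$. The lemma follows.
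\end{proof}

\subsection{Convex geometries}

\begin{definition}
A \emph{convex geometry} is a set $E$ with a closure operator $\cl$ such that
\begin{itemize}
\item[($i$)] $\cl(\emptyset)=\emptyset$;
\item[($ii$)] if $e\in\cl(S)$, then $e\in\cl(F)$ for some finite $F\subseteq S$;
\item[($iii$)] if $a,b\notin\cl(S)$ and $\cl(S\cup\{a\})=\cl(S\cup\{b\})$, then $a=b$.
\end{itemize}
It is \emph{computable in $H$}, or \emph{hyperarithmetical}, if $E\subseteq\omega$ and both $E$ and the relation $e\in\cl(F)$, for finite $F$, are so.
\end{definition}

The model is a set $E\subseteq\mathbb{R}^d$, where $\cl(S)$ consists of the points of $E$ in the convex hull of $S$.

A finite lattice is \emph{join-distributive} if each element has a unique irredundant representation as a meet of meet-irreducible elements. These lattices go back to Dilworth \cite{Dil40}. Edelman \cite{Ede80} proved that they are exactly the lattices of closed sets of finite convex geometries, ordered by reverse inclusion. In such a lattice all maximal chains have the same length, and the modular ones are precisely the finite distributive lattices. Three collinear points give a non-distributive example with seven elements.

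\section{Randomness Relative to a Family of Oracles}\label{sec:family}

We first extend the theorem of Kjos-Hanssen, Miller, and Solomon from one oracle to countably many. The proof combines their use of independent events \cite{KMS12} with the finite extension method of Bienvenu and Miller \cite{BM12}. Bessel's inequality lets us separate the contributions of the different oracles.

\begin{proposition}\label{prop:family}
Let $\cS\subseteq\cs$ be countable.
\begin{itemize}
\item[($i$)] $B\LRr\cS$ if and only if $m^B=O(m^\cF)$ for some finite $\cF\subseteq\cS$.
\item[($ii$)] If $\cT$ is countable and $B\not\LRr\cS$ for every $B\in\cT$, then some $Z\in\MLR^\cS$ is random relative to no member of $\cT$.
\end{itemize}
\end{proposition}

\begin{proof}
If $m^B=O(m^\cF)$, then $\MLR^\cF\subseteq\MLR^B$ by (M3). For the rest of both parts, let $\cT$ be a nonempty countable set such that $m^B/m^\cF$ is unbounded for all $B\in\cT$ and all finite $\cF\subseteq\cS$. It suffices to construct $Z$ as in ($ii$).

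Fix a computable family of pairwise disjoint intervals $I(x,r)\subseteq\omega$ with $|I(x,r)|=r$, indexed by strings $x$ and integers $r\geq1$. Let $\cE(x,r)$ be the set of sequences that vanish on $I(x,r)$. For each $B$, the sets $\cE(x,r)$ with $r\geq K^B(x)$ form a Solovay test relative to $B$.

Let $A_1,A_2,\dots$ list $\cS$ together with the empty oracle, allowing repetitions. Let $B_1,B_2,\dots$ list each member of $\cT$ infinitely often. We choose strings $\zeta_0\prec\zeta_1\prec\cdots$, with $\zeta_0$ empty, and a component $\cU_k$ of the universal test relative to $A_k$, so that
\begin{equation}\label{eq:positive}
\lambda\bigl(\llb\zeta_k\rrb\setminus(\cU_1\cup\dots\cup\cU_k)\bigr)>0.
\end{equation}

At step $k$, take $\cU_k$ so small that $\llb\zeta_{k-1}\rrb\setminus\bigcup_{j\leq k}\cU_j$ still has positive measure. By the Lebesgue density theorem there is $\zeta\succ\zeta_{k-1}$ such that, writing $\nu$ for $\lambda$ conditioned on $\llb\zeta\rrb$, we have $\nu(\cU_j)\leq1/(4k)$ for all $j\leq k$. Discard the finitely many pairs $(x,r)$ for which $I(x,r)$ meets $[0,|\zeta|)$. Under $\nu$, the remaining events $\cE(x,r)$ are independent and have probability $2^{-r}$. Among these pairs, let
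\[
T_j=\{(x,r):\nu(\cU_j\mid\cE(x,r))>1/(2k)\}.
\]
This set is c.e.\ in $A_j$. The functions
\[
\frac{\mathbf{1}_{\cE(x,r)}-2^{-r}}{\sqrt{2^{-r}(1-2^{-r})}}
\]
are orthonormal in $L^2(\nu)$, and for $(x,r)\in T_j$ the inner product with $\mathbf{1}_{\cU_j}$ is at least $2^{-r/2}/(4k)$. Bessel's inequality gives $\sum_{(x,r)\in T_j}2^{-r}\leq16k^2$. By (M1), $2^{-r}=O(m^{A_j}(x))$ on $T_j$.

By the assumption on $\cT$, infinitely many of the pairs $(x,K^{B_k}(x))$ therefore lie outside $T_1\cup\dots\cup T_k$. Choose one, say $(x,r)$, that was neither discarded nor used at an earlier step. Then $\nu(\bigcup_{j\leq k}\cU_j\mid\cE(x,r))\leq1/2$. So there is $\zeta_k\succ\zeta$ that satisfies \eqref{eq:positive} and $\llb\zeta_k\rrb\subseteq\cE(x,r)$.

Let $Z=\bigcup_k\zeta_k$. As $\cU_j$ is open, \eqref{eq:positive} implies $Z\notin\cU_j$, so $Z\in\MLR^\cS$. For each $B\in\cT$, the sequence $Z$ lies in infinitely many members of the Solovay test above.
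\end{proof}

\section{The Anti-Exchange Law}\label{sec:anti}

We now prove the complexity form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:complexity}
Let $A,B\in\cs$, let $\cF\subseteq\cs$ be finite, and put $s=m^\cF$. Suppose that for some $c\geq1$,
\begin{equation}\label{eq:hyp}
m^B\leq c(m^A+s)\qquad\text{and}\qquad m^A\leq c(m^B+s).
\end{equation}
Then $m^B=O(s)$ or $m^B=O(m^A)$.
\end{theorem}

The idea is as follows. When $B$ puts weight on a message that $s$ neglects, the first inequality forces $A$ to put weight on it as well. In turn $A$ can put weight on a receipt, which records the message and the initial segment of $A$ that noticed it. By the second inequality, the receipt gets weight from $B$.

On the other hand, if $m^B\neq O(m^A)$, then $B$ has messages that $A$ neglects. Nearly all the receipts that $B$ holds for such messages name strings that are not initial segments of $A$. We alternate between the two situations. In the first, $B$ acquires a new layer of receipts. In the second, that layer is spread over so many incompatible strings that it is negligible along every sequence, so that the next layer really is new. Eventually $m^B$ has total weight greater than $1$.

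The nested procedures that organize the argument are in the spirit of the decanter method of \cite{DHNS03,Nie05}.

Assume from now on that \eqref{eq:hyp} holds and that both conclusions fail.

\subsection{Messages and receipts}

A \emph{message} is a finite sequence of pairs $(x,i)$, where $x$ is a string and $i\in\omega$. We write $t\sqsubseteq u$ if the message $t$ is an initial segment of the message $u$. A \emph{receipt} for $u$ is a pair $(\alpha,u)$ with $\alpha$ a nonempty string. For a set $M$ of messages, let $R(M)$ be the set of receipts for members of $M$, and let $R_A(M)$ consist of those with $\alpha\prec A$.

Let $M(t,x)$ be the set of messages that extend $t^\frown(x,i)$ for some $i$. For fixed $t$, the sets $M(t,x)$ are the fibers of a partial computable function, and so are the sets $R(M(t,x))$. Both conclusions of the theorem fail, so $2^{-K^B}/s$ and $2^{-K^B}/m^A$ are unbounded. Hence (M2) gives the following, for every message $t$ and every $\gamma>0$.
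\begin{itemize}
\item[(G1)] There are $p,x$ with $U^B(p)=x$ and $s(M(t,x))+s(R(M(t,x)))<\gamma2^{-|p|}$.
\item[(G2)] There are $p,x$ with $U^B(p)=x$ and $m^A(M(t,x))<\gamma2^{-|p|}$.
\end{itemize}

For a string $\alpha$, let $m^\alpha(u)$ be the weight of the programs of length at most $|\alpha|$ that output $u$ within $|\alpha|$ steps, using only the oracle bits in $\alpha$. This is $0$ for the empty string. If $\alpha^-$ is $\alpha$ without its last bit, put
\[
\Delta(\alpha,u)=m^\alpha(u)-m^{\alpha^-}(u),\qquad
w(\alpha,u)=\min\{\Delta(\alpha,u),\,m^B(\alpha,u)\}.
\]
Then $\Delta$ is computable and $\sum_{\alpha\prec A}\Delta(\alpha,u)=m^A(u)$. The function $w$ is lower semicomputable relative to $B$, and $\|w\|\leq1$.

\begin{lemma}\label{lem:receipt}
There is a constant $c_1$ such that for every set $M$ of messages,
\[
m^B(M)\leq c_1\bigl(w(R_A(M))+s(M)+s(R(M))\bigr).
\]
\end{lemma}

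\begin{proof}
The restriction of $\Delta$ to receipts with $\alpha\prec A$ is $A$-computable and summable. By (M1) there is $c_0\geq1$ with $\Delta\leq c_0m^A$ on these receipts. By \eqref{eq:hyp} we have $\Delta\leq c_0c(m^B+s)$ there, and hence $\Delta\leq c_0c(w+s)$. Summing over $R_A(M)$ gives
\[
m^A(M)\leq c_0c\bigl(w(R_A(M))+s(R(M))\bigr).
\]
Since $m^B(M)\leq c(m^A(M)+s(M))$, we can take $c_1=c_0c^2$.
\end{proof}

A \emph{bundle for $t$} is a nonnegative rational-valued function $v$, supported on finitely many receipts for messages $u\sqsupseteq t$, such that $v<w$ on the support of $v$. Being a bundle is c.e.\ in $B$, and every bundle has $\|v\|\leq1$. A finite sum of bundles for pairwise incomparable extensions of $t$ is a bundle for $t$, because their supports are disjoint. The \emph{load} of $v$ at $X\in\cs$ is
\[
v[X]=\sum_{\alpha\prec X}\sum_uv(\alpha,u).
\]

\subsection{The procedures}

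For a parameter $\eps=2^{-j}$, $j\geq1$, put
\[
N=4\eps^{-2},\qquad\eta=\frac{\eps}{4N},\qquad r_0=0,\qquad r_{n+1}=(1-\eta)^2(r_n+\eps).
\]
Note that
\begin{equation}\label{eq:constants}
2N\eta\leq\eps\qquad\text{and}\qquad r_N\geq N\eps(1-\eta)^{2N}\geq N\eps/2=2/\eps.
\end{equation}

We define procedures $P_n(t,q)$ for $n\leq N$, and $Q_n(t,q,\cH)$ for $n<N$, which run with oracle $B$. The \emph{tag} $t$ is a message, the \emph{budget} $q$ is a positive rational, and $\cH$ is a clopen set. A call may \emph{spend} rational amounts on messages that extend its tag. Counting its subcalls, it will spend at most $q$, and it will have spent exactly $q$ if it returns.

The call $P_0(t,q)$ spends $q$ on $t$ and returns the zero bundle. Every other call follows the schedule below.

\medskip
\noindent\textbf{The schedule.} Whenever a computation $U^B(p)=x$ appears, open a \emph{thread} for $p$. This thread performs \emph{tasks}, one after another. Each of its tasks has budget
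\[
q'=\eta q2^{-|p|}
\]
and a tag $t'=t^\frown(x,i)$, where $i$ has not been used before in this call. The threads are dovetailed. As soon as the budgets of the completed tasks, over all threads, add up to at least $(1-\eta)q$, cancel all unfinished tasks and their subcalls, spend the unspent part of $q$ on $t$, and return.

\medskip
Until that moment the completed tasks have total budget less than $(1-\eta)q$. By Kraft's inequality, the tasks in progress have total budget at most $\eta q$. So the budgets of all tasks ever begun add up to at most $q$, which justifies our claim about spending. Note also that a call that is never cancelled must return if one of its threads completes every task that it begins.

\medskip
\noindent\textbf{The procedure $Q_n(t,q,\cH)$.} A task calls $P_n(t',q')$ and waits for it to return a bundle $v$. It then searches for a finitely supported nonnegative rational-valued function $v'$ such that
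\[
v+v'\text{ is a bundle for }t',\qquad\|v'\|=\eps q',\qquad v'[X]=0\text{ for all }X\in\cH.
\]
The task is complete when $v'$ is found. The call returns the pair $(\sum v,\sum v')$, where the sums run over its completed tasks.

\medskip
\noindent\textbf{The procedure $P_{n+1}(t,q)$.} At the start of a task, let $h$ be the sum of the second components returned in the earlier tasks \emph{of the same thread}. Put
\[
\cH=\{X:h[X]\geq q'\}.
\]
This set is a union of basic open sets determined by strings of one length $\ell$. Choose the new tag $t'$ so that
\begin{equation}\label{eq:long}
\Delta(\alpha,u)=0\quad\text{whenever }u\sqsupseteq t'\text{ and }|\alpha|<\ell.
\end{equation}
This is possible because we can compute the finite set of $u$ such that $m^\alpha(u)>0$ for some $\alpha$ of length less than $\ell$. The task calls $Q_n(t',q',\cH)$, and is complete when that call returns a pair $(v,v')$. The call $P_{n+1}(t,q)$ returns $\sum(v+v')$, summed over its completed tasks.

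\begin{lemma}\label{lem:output}
If $P_n(t,q)$ returns, then it returns a bundle $v$ for $t$ with $\|v\|\geq r_nq$ and with $v[X]\leq2n\eta q$ for every $X\in\cs$.
\end{lemma}

\begin{proof}
This is clear for $n=0$. Assume it for $n$. The completed tasks of a returning call have total budget between $(1-\eta)q$ and $q$. So if $Q_n(t,q,\cH)$ returns $(v,v')$, then $v+v'$ is a bundle for $t$ and
\[
\|v+v'\|\geq(1-\eta)(r_n+\eps)q,\qquad v[X]\leq2n\eta q,\qquad v'[X]\leq\eps q
\]
for all $X$. Moreover, $v'[X]=0$ for $X\in\cH$.

It follows that $P_{n+1}(t,q)$ returns a bundle of weight at least $r_{n+1}q$, and that the first components contribute at most $2n\eta q$ to its load at any $X$. Within one thread, each second component raises $h[X]$ by at most $\eps q'$, and none raises it once $h[X]\geq q'$. So the second components of that thread contribute at most $2q'$. Summing over the threads gives at most $2\eta q$.
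\end{proof}

\subsection{Verification}

For every $j\geq1$, start a call of $P_N$ with parameter $\eps=2^{-j}$, the empty tag, and budget $\eps$. Run these calls in parallel. Let $g(u)$ be the total amount ever spent on $u$, including amounts spent by calls that are later cancelled. Then $g$ is lower semicomputable relative to $B$ and $\|g\|\leq1$. By (M1) there is a constant $d$ with $g\leq d\,m^B$. Fix $\eps=2^{-j}$ so small that
\begin{equation}\label{eq:eps}
4dc_1\eps<1.
\end{equation}
From now on we consider only the calls that are actually made with this parameter.

\begin{lemma}\label{lem:return}
Every call of $P_n$ that is never cancelled returns.
\end{lemma}

\begin{proof}
This is clear for $n=0$. Assume it for some $n<N$.

We first show that a call $Q_n(t,q,\cH)$ with $A\notin\cH$ returns unless it is cancelled. Suppose that it runs forever, so that none of its tasks is cancelled. By (G1) with $\gamma=\eps\eta q$, it has a thread for which
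\[
s(M(t,x))+s(R(M(t,x)))<\eps q'.
\]
Consider any task of this thread, and let $M\subseteq M(t,x)$ be the set of messages extending its tag $t'$. By the inductive hypothesis, $P_n(t',q')$ returns a bundle $v$, having spent $q'$ on $M$. Lemma \ref{lem:receipt} gives
\[
q'\leq g(M)\leq d\,m^B(M)\leq dc_1\bigl(w(R_A(M))+\eps q'\bigr).
\]
Thus $w(R_A(M))>3\eps q'$ by \eqref{eq:eps}. By Lemma \ref{lem:output} and \eqref{eq:constants}, $v[A]\leq\eps q'$. So $w-v$ has weight greater than $2\eps q'$ on $R_A(M)$. Hence there is a nonnegative $v'$, supported on $R_A(M)$, such that $\|v'\|=\eps q'$ and $v+v'$ is a bundle for $t'$.

Every receipt $(\alpha,u)$ in the support of $v'$ has $\alpha\prec A$ and $\Delta(\alpha,u)>0$. The tag of our call of $Q_n$ was chosen according to \eqref{eq:long}, so $\alpha$ is long enough to decide membership in $\cH$. Since $A\notin\cH$, we have $\llb\alpha\rrb\cap\cH=\emptyset$. Therefore $v'$ has load $0$ on $\cH$, and the search succeeds. The thread completes all of its tasks, so the call returns, a contradiction.

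Now suppose that a call $P_{n+1}(t,q)$ runs forever. By (G2) with $\gamma=\eta q$, it has a thread with $m^A(M(t,x))<q'$. At the start of each task of this thread, the function $h$ is supported on $R(M(t,x))$ and satisfies $h\leq w\leq\Delta$. Thus
\[
h[A]\leq m^A(M(t,x))<q',
\]
and so $A\notin\cH$. By what we have just shown, the task is completed. Again the call returns, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complexity}]
The initial call of $P_N$ is never cancelled, so it returns a bundle $v$. By Lemma \ref{lem:output} and \eqref{eq:constants}, $\|v\|\geq r_N\eps\geq2$. But every bundle has weight at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis says that $B\LRr\cS\cup\{A\}$ and $A\LRr\cS\cup\{B\}$. If one of $A,B$ is $LR$-reducible to $\cS$, then so is the other, so suppose that neither is. By Proposition \ref{prop:family}, there is a finite $\cF\subseteq\cS$ for which \eqref{eq:hyp} holds, and neither $m^A$ nor $m^B$ is $O(m^\cF)$. Theorem \ref{thm:complexity} gives $m^B=O(m^A)$ and, symmetrically, $m^A=O(m^B)$. Thus $A\LRe B$.
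\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
Let $A\in\cF$. Then $A\not\LRr\cF\setminus\{A\}$, but $A\LRr\cG$. Add the members of $\cG$ to $\cF\setminus\{A\}$ one at a time. We find a set $\cS\supseteq\cF\setminus\{A\}$ and some $B\in\cG$ such that $A\not\LRr\cS$ and $A\LRr\cS\cup\{B\}$. Also $B\LRr\cS\cup\{A\}$, since this set contains $\cF$. By Theorem \ref{thm:main}, $A\LRe B$. The same argument applies with $\cF$ and $\cG$ exchanged.
\end{proof}

\section{Trivial Measures and Convex Geometries}\label{sec:class}

Let $E$ be a countable set of nonzero $LR$-degrees, and put $\cl(S)=\{e\in E:e\LRr S\}$. By Proposition \ref{prop:family} and Theorem \ref{thm:main}, this is a convex geometry. We now show that every countable convex geometry has this form.

\begin{proposition}\label{prop:realize}
Let $(E,\cl)$ be a convex geometry computable in $H\geq_T\emptyset'$. There are sequences $Y_e=H\oplus X_e$ for $e\in E$, uniformly computable in $H'$, such that for all $e\in E$ and $S\subseteq E$,
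\[
Y_e\LRr\{Y_a:a\in S\}\iff e\in\cl(S).
\]
\end{proposition}

\begin{proof}
An \emph{entry} is a finitely supported function from strings to nonnegative rationals. Each $X_e$ will code an infinite list of entries. The \emph{cost} $\|\tau\|$ of a list $\tau$ is the sum of the weights of its entries. If the list coded by $X_e$ has finite cost, then the sum of its entries is $O(m^{Y_e})$ by (M1).

For a finite list $\tau$ with $n$ entries, let $m_\tau(x)$ be the weight of the programs of length at most $n$ that output $x$ within $n$ steps, using as oracle only $H$ and the code of $\tau$. Put $\Omega_\tau=\|m_\tau\|\leq1$. Say that $\tau$ is \emph{$(p,\delta)$-stable} if every finite extension $\tau'$ satisfies
\[
\Omega_{\tau'}-\Omega_\tau\leq p\,(\|\tau'\|-\|\tau\|)+\delta.
\]
For rationals $p\geq1$ and $\delta>0$, the oracle $H'$ can \emph{stabilize} a list, by passing to an extension that violates this inequality for as long as there is one. Each step raises $\Omega_\tau$ by more than $\delta$, so the process ends. It adds a cost of at most $1/p$ times the increase in $\Omega_\tau$.

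Let $E_k=E\cap\{0,\dots,k-1\}$, and call $C\subseteq E_k$ \emph{relatively closed} if $\cl(C)\cap E_k=C$. Suppose that $C\subsetneq D$ are relatively closed. Choose $e\in D\setminus C$ with $\cl(C\cup\{e\})\cap E_k$ minimal. By anti-exchange, $C\cup\{e\}$ is relatively closed. Therefore every relatively closed set is an initial segment of a linear order of $E_k$ all of whose initial segments are relatively closed.

Put $\delta_0=1$ and $\delta_k=2^{-k(k+4)}\delta_{k-1}$. A \emph{requirement} is a pair $(F,b)$ with $F\subseteq E$ finite and $b\in E\setminus\cl(F)$. To each $k$ with $E_k\neq\emptyset$, assign $H$-computably a requirement with $F\cup\{b\}\subseteq E_k$, so that every requirement is assigned infinitely often.

\medskip
\noindent\textbf{Stage $k\geq1$.} If $k-1\in E$, give it a $(2^k,\delta_k)$-stable list. By induction, every member of $E_k$ now has such a list. If $E_k=\emptyset$, do nothing more. Otherwise let $(F,b)$ be the assigned requirement. Order $E_k$ as $e_1,\dots,e_n$, so that all initial segments are relatively closed and $\cl(F)\cap E_k$ is one of them. Write $g_{e,k}$ for the increase in the function $m_\tau$ of the list of $e$ during the rest of this stage. For $i=1,\dots,n$ in turn, extend the list of $e_i$ as follows.
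\begin{itemize}
\item[(1)] Append the entry $\sum_{j<i}2^{-e_j}g_{e_j,k}$.
\item[(2)] If $e_i=b$, choose a string $x_k$ at which $m_\tau$ vanishes for the current lists of $e_1,\dots,e_{i-1}$. Append the entry that puts weight $\delta_k$ on $x_k$.
\item[(3)] Stabilize the list with parameters $(2^{k+1},\delta_{k+1})$.
\end{itemize}

\medskip
\noindent\textbf{Verification.} Every list has finite cost. Indeed, the entries from (1) cost at most $\sum_e2^{-e}$, those from (2) at most $\sum_k\delta_k$, and those from (3) at most $1$.

We next bound the increases at stage $k$. Put $G_i=\delta_k+\sum_{j\leq i}\|g_{e_j,k}\|$. For $e_i$, steps (1) and (2) cost at most $G_{i-1}$, and step (3) costs at most $2^{-k-1}\|g_{e_i,k}\|$. The list was $(2^k,\delta_k)$-stable, so
\[
\|g_{e_i,k}\|\leq2^kG_{i-1}+\tfrac12\|g_{e_i,k}\|+\delta_k.
\]
Hence $G_i\leq2^{k+3}G_{i-1}$. Since $n\leq k$, we obtain
\begin{equation}\label{eq:gain}
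\|g_{e,k}\|\leq2^{k(k+3)}\delta_k=2^{-k}\delta_{k-1}\qquad(e\in E_k).
\end{equation}

By Proposition \ref{prop:family}, it is enough to prove the stated equivalence for a finite set $F$ in place of $S$. Both sides fail for $F=\emptyset$, because $Y_e\geq_T\emptyset'$. So let $F\neq\emptyset$.

Suppose that $e\in\cl(F)\setminus F$. At every large stage $k$, some $a\in F$ comes after $e$ in the order, since the set of predecessors of $e$ is relatively closed. The list of this $a$ receives $2^{-e}g_{e,k}$. Apart from a finitely supported function, $m^{Y_e}$ is the sum of these $g_{e,k}$. Thus $m^{Y_e}=O(\sum_{a\in F}m^{Y_a})$.

Suppose that $b\notin\cl(F)$, and let $k$ be a stage to which $(F,b)$ is assigned. Each $a\in F$ comes before $b$, so its list has $m_\tau(x_k)=0$ at the end of stage $k$. By \eqref{eq:gain},
\[
m^{Y_a}(x_k)\leq\sum_{l>k}2^{-l}\delta_{l-1}\leq2^{-k}\delta_k.
\]
On the other hand, $\delta_k=O(m^{Y_b}(x_k))$ by step (2). There are infinitely many such $k$, so Proposition \ref{prop:family} gives $Y_b\not\LRr\{Y_a:a\in F\}$.
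\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Suppose that $\mu$ is computable and $\MLR_\mu$ is countable. Then $\mu$ is trivial, since $\mu(\MLR_\mu)=1$. Let $E$ be the convex geometry of the nonzero $LR$-degrees of members of $\MLR_\mu$. For $Z\in\MLR$, let $S_Z$ be the set of degrees in $E$ relative to which $Z$ is random. Each $S_Z$ is closed, and by Proposition \ref{prop:family}($ii$) every closed set has this form. By \eqref{eq:vl},
\[
Y\leq_{LR(\mu)}Z\iff S_Z\subseteq S_Y\qquad(Y,Z\in\MLR).
\]
So $\Rmu$ is isomorphic to the lattice of closed sets of $E$ under reverse inclusion. By the effective perfect set theorem and boundedness (see \cite{Sac90}), the members of a countable arithmetical class are all computable from one hyperarithmetical set. The relation in Proposition \ref{prop:family}($i$) is arithmetical for finite families, so $E$ has a hyperarithmetical copy.

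Conversely, let $(E,\cl)$ be a hyperarithmetical convex geometry. Every hyperarithmetical set is computable from a $\Pi^0_2$ singleton \cite{Sac90}, so we may choose such a singleton $H$ that computes $\emptyset'$ and the geometry. Take $Y_e$ from Proposition \ref{prop:realize}. Each $Y_e$ uniformly computes $\emptyset'$, so the Ku\v{c}era--G\'acs construction (see \cite{DH10}) gives sequences $R_e\in\MLR$ with $R_e\equiv_TY_e$, uniformly in $e$. In particular, there are functionals $\Psi$ and $\Gamma$ such that
\[
\Psi^{R_e}=H\qquad\text{and}\qquad R_e(n)=\lim_k\Gamma^H(e,n,k).
\]
The class $\cP=\{0^e1R_e:e\in E\}$ is $\Pi^0_2$. Indeed, $0^e1R\in\cP$ exactly when $\Psi^R$ is total and belongs to $\{H\}$, this oracle confirms that $e\in E$, and for every $n$ there are infinitely many $k$ with $\Gamma^{\Psi^R}(e,n,k)=R(n)$. Let $\mu$ be the measure that Lemma \ref{lem:tally} gives for $\cP$. Then $\MLR_\mu$ is countable, and its noncomputable members have the Turing degrees of the $Y_e$. The geometry associated with $\mu$ is thus isomorphic to $E$. This proves ($i$).

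For ($ii$), every finite join-distributive lattice occurs, by ($i$) and Edelman's theorem. Now let $\mu$ be any computable measure with $\Rmu$ finite. By \eqref{eq:vl}, for $X\in\MLR_\mu$, whether a random $Z$ belongs to $\MLR^X$ depends only on the $LR(\mu)$-degree of $Z$. So $\MLR_\mu$ meets only finitely many $LR$-degrees. It is therefore countable and its geometry is finite, so $\Rmu$ is a join-distributive lattice.
\end{proof}

\begin{corollary}
If $\mu$ is computable and $\Dmu$ is finite but is not a join-distributive lattice, then some $LR(\mu)$-degree contains no Martin-L\"of random sequence.\qed
\end{corollary}

\section{Non-Random Oracles}\label{sec:nonrandom}

We finish by showing that the situation in the last corollary occurs. We use a phenomenon found by Simpson and Stephan \cite{SS15}: an oracle of PA degree that preserves the randomness of a given sequence can be forced to compute a given noncomputable set. In the version below, that set comes from the cost function construction of Hirschfeldt and Miller (see \cite[Section 5.3]{Nie09}).

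\begin{lemma}\label{lem:key}
For every $A\in\MLR\cap\Delta^0_2$ there is a noncomputable c.e.\ set $W$ such that, for all $X,Z\in\cs$,
\[
A,X\in\MLR^Z\implies X\sd W\in\MLR^Z.
\]
\end{lemma}

\begin{proof}
Write $\{A\}=\bigcap_n\cV_n$, with $\cV_n$ decreasing and uniformly effectively open. Then $\lambda(\cV_n)\to0$. Let $\cV_{n,k}$ be the part of $\cV_n$ enumerated by stage $k$. At stage $k$, each $e\leq k$ that has not yet acted looks for a number $n\geq2e$, already enumerated into the $e$th c.e.\ set, with $\lambda(\cV_{n,k})\leq2^{-e}$. If it finds one, it \emph{acts with $n$} by putting $n$ into $W$. The set $W$ is simple, and so noncomputable.

Consider the sets $J\subseteq\{(e,n):n\geq2e\}$ with the following properties:
\begin{itemize}
\item[(a)] $J$ contains at most one pair for each $e$;
\item[(b)] if $e$ acts with $n$, then $(e,n)\in J$;
\item[(c)] if $(e,n)\in J$ and $e$ has not acted with $n$ before stage $k$, then $\lambda(\cV_{n,k})\leq2^{-e}$.
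\end{itemize}
They form a $\Pi^0_1$ class. It is nonempty, since it contains the set of pairs $(e,n)$ such that $e$ acts with $n$.

Suppose that $A,X\in\MLR^Z$. Higuchi, Hudelson, Simpson, and Yokoyama \cite[Section 4]{HHSY14} proved that any countably many random sequences are random relative to one oracle of PA degree. Relativizing to $Z$, we get $P\geq_TZ$ of PA degree with $A,X\in\MLR^P$. Let $J\leq_TP$ satisfy (a)--(c).

For $(e,n)\in J$, let $\cU_e$ be the union of the sets $\cV_{n,k}$ over the stages $k$ described in (c). If $J$ has no pair for $e$, let $\cU_e=\emptyset$. These sets form a Solovay test relative to $P$. If $(e,n)\in J$ and $e$ never acts with $n$, then $A\in\cV_n=\cU_e$, so there are only finitely many such pairs. Hence for almost all $n$, we have $n\in W$ exactly when $(e,n)\in J$ for some $e\leq n$. Thus $W\leq_TP$, and $X\sd W\in\MLR^P\subseteq\MLR^Z$.
\end{proof}

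\begin{proof}[Proof of Theorem \ref{thm:six}]
Let $A\in\MLR$ be low, and take $W$ from Lemma \ref{lem:key}. By the theorem of Posner and Robinson \cite{PR81}, there is $N\in\cs$ with $N'\equiv_TN\oplus W\equiv_T\emptyset'$. Nies \cite{Nie05} showed that $K$-trivial sets are low. Relativized, this says that $K^N(W\uh n)\leq K^N(n)+O(1)$ would imply $(N\oplus W)'\equiv_TN'$, which is false. Since $N$ is low, $\emptyset'$ therefore computes numbers $n_k$ with
\[
K^N(W\uh n_k)\geq K^N(n_k)+2k.
\]
Put
\[
\cE_k=\{X:K^{X\oplus N}(W\uh n_k)\leq K^N(n_k)+k\}.
\]
By (M1), $\int m^{X\oplus N}(x)\,d\lambda(X)=O(2^{-K^N(x)})$. So $\lambda(\cE_k)=O(2^{-k})$ by Markov's inequality. Each $\cE_k$ is effectively open relative to $N$, with an index that $\emptyset'$ can find.

Let $\cO$ be the union of a component of the universal test relative to $A$, a component of the universal test relative to $N$, and almost all of the sets $\cE_k$, chosen so that $\lambda(\cO)<1/2$. As $A$ and $N$ are low, $\emptyset'$ can approximate $\cO$ by clopen sets to within any prescribed measure. Since $W\leq_T\emptyset'$, the same holds for the open set $\cO\cup\{X\sd W:X\in\cO\}$, which has measure less than $1$. So $\emptyset'$ computes a sequence $B$ outside this set, by choosing bits that keep its conditional measure below $1$. Let $C=B\sd W$. Both $B$ and $C$ are $\Delta^0_2$ and lie outside $\cO$.

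Let the \emph{pattern} of an oracle $Z$ be $\{A,B,C\}\cap\MLR^Z$. By Lemma \ref{lem:key}, neither $\{A,B\}$ nor $\{A,C\}$ is a pattern. The oracles $\emptyset$, $A$, and $\emptyset'$ have patterns $\{A,B,C\}$, $\{B,C\}$, and $\emptyset$, respectively. By van Lambalgen's theorem, the pattern of $B$ contains $A$. It omits $B$, so it is $\{A\}$.

For almost all $k$ we have $B\notin\cE_k$, and so, up to additive constants,
\[
K^{B\oplus N}(C\uh n_k)\geq K^{B\oplus N}(W\uh n_k)\geq K^N(n_k)+k\geq K^{C\oplus N}(C\uh n_k)+k.
\]
By Proposition \ref{prop:family}, there is $R\in\MLR^{B\oplus N}\setminus\MLR^{C\oplus N}$. The sequences $B$, $C$, and $R$ are all random relative to $N$. By van Lambalgen's theorem relative to $N$, the pattern of $R\oplus N$ contains $B$ and omits $C$, so it is $\{B\}$. Symmetrically, $\{C\}$ is a pattern.

The patterns are therefore exactly
\[
\emptyset,\quad\{A\},\quad\{B\},\quad\{C\},\quad\{B,C\},\quad\{A,B,C\}.
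\]
They form a lattice in which $\emptyset\subset\{A\}\subset\{A,B,C\}$ and $\emptyset\subset\{B\}\subset\{B,C\}\subset\{A,B,C\}$ are both maximal chains. Apply Lemma \ref{lem:tally} to the $\Pi^0_2$ class $\{A,B,C\}$. For the resulting measure, $\Dmu$ is the dual of this lattice.
\end{proof}

In this example, Theorem \ref{thm:main} with $\cS=\{A\}$ shows that $B\LRe C$. So no random oracle separates $B$ from $C$, although $R\oplus N$ does. We do not know how much more such oracles can do.

\begin{question}
Is there a computable measure $\mu$ with $\Dmu\cong M_3$?
\end{question}

\begin{question}
If $\mu$ is computable and $\MLR_\mu$ is countable, must $\Dmu$ be a lattice?
\end{question}

\begin{thebibliography}{DHNS03}

\bibitem[BLS08]{BLS08}
George Barmpalias, Andrew E.~M. Lewis, and Mariya Soskova.
\newblock Randomness, lowness and degrees.
\newblock {\em J. Symbolic Logic}, 73(2):559--577, 2008.

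\bibitem[BM12]{BM12}
Laurent Bienvenu and Joseph~S. Miller.
\newblock Randomness and lowness notions via open covers.
\newblock {\em Ann. Pure Appl. Logic}, 163:506--518, 2012.

\bibitem[DH10]{DH10}
Rodney~G. Downey and Denis~R. Hirschfeldt.
\newblock {\em Algorithmic randomness and complexity}.
\newblock Springer, 2010.

\bibitem[DHNS03]{DHNS03}
Rodney~G. Downey, Denis~R. Hirschfeldt, Andr\'e Nies, and Frank Stephan.
\newblock Trivial reals.
\newblock In {\em Proceedings of the 7th and 8th Asian Logic Conferences}, pages 103--131. Singapore University Press, 2003.

\bibitem[Dil40]{Dil40}
Robert~P. Dilworth.
\newblock Lattices with unique irreducible decompositions.
\newblock {\em Ann. of Math.}, 41:771--777, 1940.

\bibitem[Ede80]{Ede80}
Paul~H. Edelman.
\newblock Meet-distributive lattices and the anti-exchange closure.
\newblock {\em Algebra Universalis}, 10:290--299, 1980.

\bibitem[EJ85]{EJ85}
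Paul~H. Edelman and Robert~E. Jamison.
\newblock The theory of convex geometries.
\newblock {\em Geom. Dedicata}, 19:247--270, 1985.

\bibitem[HHSY14]{HHSY14}
Kojiro Higuchi, W.~M.~Phillip Hudelson, Stephen~G. Simpson, and Keita Yokoyama.
\newblock Propagation of partial randomness.
\newblock {\em Ann. Pure Appl. Logic}, 165:742--758, 2014.

\bibitem[KMS12]{KMS12}
Bj{\o}rn Kjos-Hanssen, Joseph~S. Miller, and Reed Solomon.
\newblock Lowness notions, measure and domination.
\newblock {\em J. London Math. Soc.}, 85(3):869--888, 2012.

\bibitem[MN06]{MN06}
Joseph~S. Miller and Andr\'e Nies.
\newblock Randomness and computability: open questions.
\newblock {\em Bull. Symbolic Logic}, 12(3):390--410, 2006.

\bibitem[Nie05]{Nie05}
Andr\'e Nies.
\newblock Lowness properties and randomness.
\newblock {\em Adv. Math.}, 197(1):274--305, 2005.

\bibitem[Nie09]{Nie09}
Andr\'e Nies.
\newblock {\em Computability and randomness}.
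\newblock Oxford University Press, 2009.

\bibitem[Por15]{Por15}
Christopher~P. Porter.
\newblock Trivial measures are not so trivial.
\newblock {\em Theory Comput. Syst.}, 56:487--512, 2015. arXiv:1503.06332.

\bibitem[PR81]{PR81}
David~B. Posner and Robert~W. Robinson.
\newblock Degrees joining to $\mathbf{0}'$.
\newblock {\em J. Symbolic Logic}, 46(4):714--722, 1981.

\bibitem[Sac90]{Sac90}
Gerald~E. Sacks.
\newblock {\em Higher recursion theory}.
\newblock Springer, 1990.

\bibitem[SS15]{SS15}
Stephen~G. Simpson and Frank Stephan.
\newblock Cone avoidance and randomness preservation.
\newblock {\em Ann. Pure Appl. Logic}, 166:713--728, 2015.

\bibitem[vL90]{vL90}
Michiel van Lambalgen.
\newblock The axiomatization of randomness.
\newblock {\em J. Symbolic Logic}, 55(3):1143--1167, 1990.

\end{thebibliography}

\end{document}
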